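\documentclass[]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{An exact criterion for the Hodge conjecture on moduli of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The purpose of this paper is to find a necessary and sufficient condition for the Hodge conjecture, with integer or rational coefficients, on the moduli spaces of vector bundles over a curve. Let $X$ be a smooth projective curve of genus $g\ge 2$ with Jacobian $J$ and symmetric powers $X^{(a)}$. For coprime $n\ge 2$ and $d$, let $M=U_X(n,d)$ be the moduli space of stable bundles of rank $n$ and degree $d$, and let $N=SU_X(n,L)$ be the subspace of bundles with fixed determinant $L$. Arapura \cite[4.1]{A1} proved that the rational Hodge and generalized Hodge conjectures pass from the collection of all powers of $X$ to $M$. For the Hodge conjecture this is due to del Ba\~no \cite{dB}, and for very general curves to Biswas and Narasimhan \cite{BN}.

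Call a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_g\ge0)$ {\em admissible} if the equation
\begin{equation}\label{eq:comm}
[A_1,B_1]\cdots[A_g,B_g]=\exp(2\pi i d/n)
\end{equation}
has a solution in $U(n)$ in which each $A_a$ has an eigenvalue of multiplicity greater than $\lambda_a$. There are finitely many such partitions, and they depend only on $g$, $n$ and $d$. Set $X_\lambda=\prod_j X^{(\lambda_j')}$, where the $\lambda'_j$ are the lengths of the columns of $\lambda$. We show (theorem~\ref{thm:main}) that for every curve, the Hodge conjecture holds for $N$ {\em if and only if} it holds for all $X_\lambda$ with $\lambda$ admissible. For $M$, one replaces $X_\lambda$ by $J\times X_\lambda$. The same equivalences hold for the generalized Hodge conjecture, and for the integral forms of both conjectures. We deduce that the integral Hodge conjecture for the single variety $J^n$ implies it for $M$, and that the integral generalized Hodge conjecture is true for $M$ and $N$ when $X$ is very general. The criterion really depends on $d$. For instance, if $0<d<n$ and $g\ge\max(d,n-d)$, the cohomology of $N$ has level exactly $(n-1)g-\max(d,n-d)$.

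The earlier results closest to ours have rational coefficients. In that setting the sufficiency of $J^n$ can be read off from del Ba\~no's formula for the motive of $M$; see also \cite{A2} and \cite[\S8]{GS}. The formula is an alternating sum, so it does not show which terms survive. In rank two the algebraic cohomology of $N$ was compared with that of $J$ in \cite{BKN}. For $n\le3$ the rational case of our theorem follows from the explicit decompositions of G\'omez and Lee \cite{GL} and Fu, Hoskins and Pepin Lehalleur \cite{FHP}. What is new here is the determination of the surviving terms for all coprime $n$ and $d$, and the fact that the resulting equivalence holds over $\Z$.

The first section sets up a relation between varieties which transfers the conjectures and is stable under specialization. In the second we use tilting modules to show that, for a very general curve, this relation can be detected from the weights of the symplectic group on cohomology. The third section, which is the heart of the paper, determines these weights for $M$ and $N$. The main theorem is proved in the fourth. In the last section we drop coprimality, where we obtain only a sufficient condition, and only over $\Q$. We do not prove the Hodge conjecture for $N$ for all curves. By corollary~\ref{cor:converse}, this is equivalent to the Hodge conjecture for all abelian varieties. Also, for general $d$ we decide admissibility by a finite recursion and not by a closed formula.

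Varieties are defined over $\C$, and are smooth and projective unless we say otherwise. Cohomology has rational coefficients when none are shown, and Tate twists are suppressed.

\section{Basic tools}

Let $R$ be $\Z$ or $\Q$. For a connected variety $P$, let $\cN^pH^i(P,R)$ be generated by the Gysin images of all morphisms $T\to P$ with $T$ smooth projective and $\dim T\le\dim P-p$. Over $\Q$ this is the coniveau filtration, and over $\Z$ it is the strong coniveau filtration of \cite{BO}. Let $\F^pH^i(P,R)$ consist of the classes which lie rationally in a sub Hodge structure contained in $F^p$. Then $\cN^p\subseteq\F^p$. We write $GHC_R$ for the statement that equality holds for all $i$ and $p$, and $HC_R$ for the statement that it holds when $i=2p$. Thus $HC_\Z$ is the integral Hodge conjecture. For a disconnected variety, these statements refer to all components.

Write $P\prec_R P'$ if the identity of $H^*(P,R)$ is a finite sum $\sum g_if_i$, where
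$$f_i:H^*(P,R)\to H^*(P',R),\qquad g_i:H^*(P',R)\to H^*(P,R)$$
are induced by algebraic cycles with coefficients in $R$. We can take $f_i$ and $g_i$ homogeneous of opposite degrees. This is the notion of motivation from \cite{A2}, except that we keep the coefficients and do not allow powers of $P'$. We omit the subscript when $R=\Z$, and write $P\sim P'$ if $P\prec P'\prec P$. The relation is transitive. If $P\prec P'$ and $H^*(P',\Z)$ is torsion free, then so is $H^*(P,\Z)$. For varieties with torsion free cohomology, which are the only ones we need, the K\"unneth formula shows that the relation is compatible with products.

\begin{lemma}\label{lemma:transfer}
If $P\prec_RP'$, then each of $HC_R$ and $GHC_R$ for $P'$ implies the same statement for $P$.
\end{lemma}

\begin{proof}
A correspondence of degree $2e$ from $P$ to $P'$ sends $\F^p$ to $\F^{p+e}$. It suffices to check that it also sends $\cN^p$ to $\cN^{p+e}$. Its composite with the Gysin map of $T\to P$ is induced by a cycle on $T\times P'$ of dimension $\dim T-\dim P+\dim P'-e\le\dim P'-p-e$. The image is therefore contained in the sum of the Gysin images of resolutions of the components of this cycle.
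\end{proof}

\begin{lemma}\label{lemma:examples}
We have $P\prec P'$ in each of the following cases.
\begin{enumerate}
\item $P$ is the projectivization of a vector bundle on $P'$.
\item An algebraic torus acts on $P$ with fixed locus $P'$.
\item There are a dense open set $O\subseteq P'$ and morphisms $s:P\to O$, $\pi:O\to P$ with $\pi s=id$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case is the projective bundle formula. The second is the integral motivic Bia{\l}ynicki-Birula decomposition \cite[3.3]{Br}, applied to a general one parameter subgroup. In the third, the closure of the graph of $\pi$ induces a map $f:H^*(P,\Z)\to H^*(P',\Z)$ with $f(\alpha)|_O=\pi^*\alpha$. Hence $s^*f=id$.
\end{proof}

\begin{lemma}\label{lemma:special}
Let $P_s$ and $P'_s$ be the fibers of two smooth projective families over a smooth connected quasiprojective variety $S$. There is a countable union $\Sigma$ of proper closed subvarieties of $S$ such that if $P_s\prec_RP_s'$ for one $s\notin\Sigma$, then this holds for all $s\in S$.
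\end{lemma}

\begin{proof}
Consider all finite fiber powers over $S$ of the relative Hilbert scheme of $P_s\times P'_s$. They have countably many irreducible components, each proper over $S$. Let $\Sigma$ be the union of the images of those which do not map onto $S$. If $s\notin\Sigma$, the subvarieties occurring in the $f_i$ and $g_i$ give a point of a component which maps onto $S$. Integral cycle classes are locally constant along this component, so the identity $\sum g_if_i=id$ holds at each of its points.
\end{proof}

\begin{lemma}\label{lemma:sym}
For every $a$, we have $X^{(a)}\prec J$.
\end{lemma}

\begin{proof}
This is the classical transfer argument; compare \cite{C}. Fix $x_0\in X$ and $b\ge\max(a,2g-1)$. Since $X^{(b)}$ is a projective bundle over $J$, it is enough to split the map $\iota:X^{(a)}\to X^{(b)}$, $D\mapsto D+(b-a)x_0$. For $j\le a$, let $\rho_j$ be the correspondence which sends $x_1+\dots+x_b$ to the formal sum of the points $\sum_{i\in I}x_i+(a-j)x_0$ of $X^{(a)}$, over all subsets $I$ of size $j$. Write divisors multiplicatively, with $x_0=1$. Then $\rho_j$ is the elementary symmetric polynomial $e_j(x_1,\dots,x_b)$. The polynomial
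$$\rho=\sum_{l=0}^a e_l(x_1-1,\dots,x_b-1)$$
is an integral combination of $\rho_0,\dots,\rho_a$, and it equals $x_1\cdots x_a$ when $x_{a+1}=\dots=x_b=1$. So $\rho\circ\iota$ becomes the graph of the quotient map after pulling back to $X^a$. Since $H^*(X^{(a)},\Z)$ is torsion free \cite{Mc}, it injects into $H^*(X^a,\Z)$, and $\rho\circ\iota$ acts as the identity.
\end{proof}

\section{Integral cycles on products}

In this section and the next, we assume that the Hodge group of $X$ is $G=Sp(V)$, where $V=H^1(X,\Z)$. This holds for very general curves \cite[\S3]{A1}. Then $G_\Q$ acts on every Hodge structure in the tensor category generated by $V$ and $\Q(1)$. The sub Hodge structures are the submodules, and correspondences act equivariantly. From now on the word {\em weight} refers to a maximal torus of $G$, except when we speak of parabolic bundles.

The dominant weights are the partitions $\lambda$ with at most $g$ parts. The irreducible module $V_\lambda$ has level $|\lambda|=\sum\lambda_a$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. For dominant weights, $\mu<\lambda$ implies $|\mu|\le|\lambda|$ and $\sum\mu_a^2<\sum\lambda_a^2$. If $\lambda$ is a dominant weight of a representation of $G_\Q$, then so is every dominant $\mu\le\lambda$. We refer to this as saturation.

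By \cite{Mc}, $H^*(X^{(a)})$ is a sum of copies of the $\wedge^iV_\Q$ with $0\le i\le a$. Each of them occurs, and $\wedge^aV_\Q$ occurs in degree $a$. It follows that:
\begin{equation}\label{eq:Xlambda}
\parbox{0.85\textwidth}{$\lambda$ is a maximal weight of $H^{|\lambda|}(X_\lambda)$, and every dominant weight of $H^*(X_\lambda)$ is $\le\nu$ for some partition $\nu\subseteq\lambda$.}
\end{equation}

Let $K$ be an algebraically closed field. Denote the Weyl modules of $G_K$ by $\Delta(\lambda)$ and their duals by $\nabla(\lambda)$. Their characters do not depend on $K$. A module is {\em tilting} if it has a filtration with factors $\Delta(\lambda)$ and also one with factors $\nabla(\lambda)$. We use the following facts; see \cite[II.4, II.E]{Jz}, and \cite{AR} for exterior powers.
\begin{enumerate}
\item[(T1)] The $\wedge^iV_K$ are tilting. Tensor products and direct summands of tilting modules are tilting.
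\item[(T2)] $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$ and $\dim\Hom(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$.
\item[(T3)] The indecomposable tilting modules $T(\lambda)$ are classified by their highest weights, and $\nabla(\lambda)$ is a quotient of $T(\lambda)$. If $\lambda$ is a maximal weight of a tilting module, then $T(\lambda)$ is a summand of it.
\item[(T4)] The factors of a $\nabla$-filtration can be arranged to increase, from the bottom up, in any total order refining $\le$. Dually, a nonzero vector of maximal weight $\lambda$ in a tilting module generates a copy of $\Delta(\lambda)$.
\end{enumerate}

The next lemma combines Howe duality in the characteristic free form of Adamovich and Rybnikov \cite{AR} with the divided powers on Jacobians, which were exploited in \cite{MP, BdGF}. We give a direct proof.

\begin{lemma}\label{lemma:inv}
Every $G$-invariant class in $H^*(J^k,\Z)$ is algebraic over $\Z$.
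\end{lemma}

\begin{proof}
Let $e^a,f^a$ be a symplectic basis of $V$, and let $e_i^a,f_i^a$ be the pullbacks from the $i$th factor. For a symmetric $k\times k$ matrix $s$, put
$$\theta(s)=\sum_{a,i,j}s_{ij}\,e^a_if^a_j=\sum_{i\le j}s_{ij}\theta_{ij}.$$
The coefficients of the polynomial $\exp\theta(s)$ are the classes $\prod\theta_{ij}^{r_{ij}}/r_{ij}!$. Let $I$ be the lattice that they span. By Poincar\'e's formula, the divided powers of the theta class $\theta$ on $J$ are classes of subvarieties. Now $\theta_{ii}$ is a pullback of $\theta$. For $i\ne j$, $\theta_{ij}+\theta_{ii}+\theta_{jj}$ is the pullback of $\theta$ under $x\mapsto x_i+x_j$. Multiplying exponentials, we see that $I$ consists of algebraic classes. By Weyl's first fundamental theorem, $I\otimes\Q$ is the space of all invariants. So it is enough to prove that the dimension of the span of $I$ in $H^*(J^k,K)$ is independent of $K$.

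Let $W$ be the symplectic space over $K$ with basis $e_1^*,\dots,e_k^*,f_1,\dots,f_k$, and let $\omega=e_1^*\wedge\dots\wedge e_k^*$. For each $a$, identify the exterior algebra on the $e^a_i,f^a_i$ with $\wedge W$ as follows: $1$ goes to $\omega$, multiplication by $e^a_i$ becomes contraction with the linear form dual to $e_i^*$, and multiplication by $f^a_j$ becomes $f_j\wedge$. Then $H^*(J^k,K)=(\wedge W)^{\otimes g}$. Multiplication by $\exp\theta(s)$ becomes the action of the element of $Sp(W)$ which fixes the $f_j$ and sends $e_i^*$ to $e_i^*-\sum_js_{ij}f_j$. These elements form the unipotent radical of a parabolic subgroup opposite to the stabilizer of the line $K\omega$. Since the big cell is dense, the span of $I$ is the $Sp(W)$-submodule generated by $\omega^{\otimes g}$. By (T1) and (T4) for $Sp(W)$, this is the Weyl module of highest weight $(g,\dots,g)$. Its dimension is independent of $K$.
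\end{proof}

If $P\prec J^k$, then $H^i(P,\Z)$ is cut out of a sum of copies of $H^*(J^k,\Z)=(\wedge V)^{\otimes k}$ by an integral equivariant projector. So it is a module over the group scheme $G$, and $H^i(P,K)$ is tilting. By lemma~\ref{lemma:sym}, this applies to every $X_\lambda$.

\begin{cor}\label{cor:hom}
If $P\prec J^k$ and $P'\prec J^l$, then every $G$-map $H^i(P,\Z)\to H^j(P',\Z)$ is induced by an integral algebraic cycle which acts as zero in the other degrees. Moreover,
$$\Hom_G(H^i(P,\Z),H^j(P',\Z))\otimes K=\Hom_{G_K}(H^i(P,K),H^j(P',K)).$$
\end{cor}

\begin{proof}
For the first statement we may assume that $P=J^k$ and $P'=J^l$. The map is then an invariant class on $J^{k+l}$. In the second statement, the left side injects into the right because the equivariant maps form a saturated sublattice of all maps. By (T2), the dimension of the right side depends only on the characters, so it is the same as in characteristic zero.
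\end{proof}

\begin{prop}\label{prop:compare}
Suppose that $P$ and $P'$ are $\prec$ some power of $J$. If every dominant weight of $H^*(P)$ is a maximal weight of $H^j(P'')$ for some $j$ and some component $P''$ of $P'$, then $P\prec P'$. If every irreducible constituent of $H^*(P)$ occurs in $H^*(P')$, then $P\prec_\Q P'$.
\end{prop}

\begin{proof}
Let $I\subseteq\End_G(H^i(P,\Z))$ be the subgroup generated by the composites of $G$-maps to and from the groups $H^j(P'',\Z)$. By (T3), each indecomposable summand of $H^i(P,K)$ is a summand of some $H^j(P'',K)$. So every endomorphism of $H^i(P,K)$ is a sum of maps which factor through these modules. By corollary~\ref{cor:hom}, the finitely generated group $\End_G(H^i(P,\Z))/I$ vanishes after tensoring with every $K$. Hence it is zero, and $id\in I$. All the maps involved are algebraic, by the same corollary. The rational statement follows from the corollary and semisimplicity.
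\end{proof}

\begin{prop}\label{prop:ghc}
If $P\prec J^k$, then $GHC_\Z$ holds for $P$.
\end{prop}

\begin{proof}
The saturated sublattice $T=\F^pH^i(P,\Z)$ is rationally the sum of the constituents $V_\lambda$ with $|\lambda|\le i-2p$. Let $I$ be the sum of the images of all $G$-maps $H^{|\lambda|}(X_\lambda,\Z)\to H^i(P,\Z)$ for such $\lambda$. These maps are correspondences of degree at least $2p$. So $I\subseteq\cN^pH^i(P,\Z)\subseteq T$ by the proof of lemma~\ref{lemma:transfer}.

By (T4), $H^i(P,K)$ has a $\nabla$-filtration in which the factors with $|\lambda|\le i-2p$ form a submodule $T'$. Comparing characters gives $\dim T'=\operatorname{rank}T$. Each factor $\nabla(\lambda)$ of $T'$ is a quotient of $H^{|\lambda|}(X_\lambda,K)$ by \eqref{eq:Xlambda} and (T3). The quotient map lifts to the corresponding step of the filtration by (T2). Corollary~\ref{cor:hom} now shows that $T'$ lies in the span of $I$. Thus $I\otimes K\to T\otimes K$ is onto for every $K$, and $I=T$.
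\end{proof}

\section{Weights and unitary matrices}

For the moment, $n\ge1$ and $d$ are arbitrary. Call a sequence $m=(m_1,\dots,m_g)$ of integers with $0\le m_a\le n$ {\em realizable} for $(n,d)$ if \eqref{eq:comm} has a solution in $U(n)$ with $\dim\ker(A_a-1)\ge m_a$ for all $a$. Decreasing the $m_a$ preserves realizability. By complex conjugation, so does changing the sign of $d$. Multiplying $A_a$ by a scalar does not affect \eqref{eq:comm}. Thus $\lambda$ is admissible if and only if $\lambda+(1,\dots,1)$ is realizable.

Let $\B$ be the stack of vector bundles of rank $n$ and degree $d$ on $X$, let $\E$ be the universal bundle, and let $\B^{ss}=\B^{ss}(n,d)$ be the semistable locus. Choose standard generators $\alpha_a,\beta_a$ of $\pi_1(X)$. Choose the maximal torus so that the class of $\alpha_a$ has weight the $a$th unit vector, and that of $\beta_a$ has the opposite weight. We need two results of Atiyah and Bott \cite{AB}.

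First, $H^*(\B)$ is freely generated, as a graded commutative algebra, by even classes of weight zero together with the slant products $b_{i,a}=c_i(\E)/\alpha_a$ and $c_i(\E)/\beta_a$. These have degree $2i-1$, and $1\le i\le n$. A nonzero monomial of weight $m$, with all $m_a\ge 0$, contains at least $m_a$ distinct factors $b_{i,a}$ for each $a$. Since $1+3+\dots+(2m_a-1)=m_a^2$, and since weights are symmetric under sign changes, we get:
\begin{equation}\label{eq:degree}
\text{a weight $w$ can occur in $H^k(\B)$ only if $k\ge w\cdot w=\textstyle\sum w_a^2$.}
\end{equation}
If $0\le m_a\le n$, the monomial $\prod_a b_{1,a}\cdots b_{m_a,a}$ has weight $m$ and degree $m\cdot m$.

Second, the Harder--Narasimhan stratification is perfect. So $H^*(\B)\to H^*(\B^{ss})$ is onto, and
\begin{equation}\label{eq:HN}
H^k(\B)\cong\bigoplus H^{k-2\gamma}\Big(\prod_{j=1}^s\B^{ss}(n_j,d_j)\Big),\quad
\gamma=\sum_{i<j}\big(n_jd_i-n_id_j+(g-1)n_in_j\big).
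\end{equation}
The sum is over all decompositions $(n,d)=\sum(n_j,d_j)$ with $s\ge1$, $n_j\ge1$ and $d_1/n_1>\dots>d_s/n_s$. The short exact Gysin sequences which give \eqref{eq:HN} respect Hodge structures (see \cite{EK}), so this is an isomorphism of $G_\Q$-modules.

\begin{thm}\label{thm:weights}
For a sequence $m$ with $0\le m_a\le n$, the following are equivalent.
\begin{enumerate}
\item[a)] $m$ is realizable for $(n,d)$.
\item[b)] Whenever $(n,d,m)=\sum_{j=1}^s(n_j,d_j,m^j)$ with $s\ge2$, with $d_1/n_1>\dots>d_s/n_s$, and with each $m^j$ realizable for $(n_j,d_j)$, we have
$$\gamma>\sum_{i<j}m^i\cdot m^j.$$
\item[c)] $m$ is a weight of $H^{m\cdot m}(\B^{ss})$.
\item[d)] $m$ is a weight of $H^*(\B^{ss})$.
\end{enumerate}
\end{thm}

Only finitely many decompositions can violate the inequality in b). So realizability can be decided by recursion on $n$. It is clear that c) implies d). We prove the other implications in turn.

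\begin{proof}[Proof that d) implies a)]
Let $Z\subset U(n)^{2g}$ be the compact set of solutions of \eqref{eq:comm}, and let $Z_h$ be its homotopy quotient by conjugation. The space of semistable unitary connections retracts, equivariantly for the gauge group, onto the space of connections with constant central curvature \cite{AB, Da, R}. Taking holonomy identifies $H^*(\B^{ss})$ with $H^*(Z_h)$, up to the harmless sign of $d$. The restriction of $\E$ to $\alpha_a\times Z_h$ is the mapping torus of the automorphism $A_a$ of the tautological bundle on $Z_h$.

For $z$ on the unit circle, let $O_{a,z}\subseteq Z_h$ be the open set where $z$ is not an eigenvalue of $A_a$. On this set $A_a$ has a continuous logarithm, so it is homotopic to the identity. Hence $\E$ restricted to $\alpha_a\times O_{a,z}$ is a pullback from $O_{a,z}$, and all the classes $b_{i,a}$ vanish on $O_{a,z}$.

Suppose that $m$ is not realizable. By compactness, there is an arc around $1$ such that no point of $Z$ has, for every $a$, at least $m_a$ eigenvalues of $A_a$ in the arc. Choose distinct points $z_1,\dots,z_n$ of this arc. Then the sets $O_{a,z_k}$, with $1\le a\le g$ and $1\le k\le m_a$, cover $Z_h$. A product of classes, one vanishing on each member of an open cover, is zero. Therefore every monomial of weight $m$ vanishes on $\B^{ss}$. As $H^*(\B)\to H^*(\B^{ss})$ is onto, d) fails.
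\end{proof}

\begin{proof}[Proof that b) implies c)]
Suppose that c) fails. Since $m$ is a weight of $H^{m\cdot m}(\B)$, it occurs in a summand of \eqref{eq:HN} with $s\ge2$. So $m=\sum w^j$, where $w^j$ is a weight of $H^*(\B^{ss}(n_j,d_j))$, and by \eqref{eq:degree}
$$m\cdot m\ge2\gamma+\sum_jw^j\cdot w^j.$$
Choose integers $0\le m^j_a\le|w^j_a|$ with $\sum_jm^j_a=m_a$. The sequence $(|w^j_a|)_a$ is also a weight. So it is realizable for $(n_j,d_j)$ by what we have just proved, and hence so is $m^j$. But now
$$2\gamma\le m\cdot m-\sum_j m^j\cdot m^j=2\sum_{i<j}m^i\cdot m^j,$$
contrary to b).
\end{proof}

For the remaining implication we pass to parabolic bundles on $\PP^1$, as in the work of Agnihotri and Woodward \cite{AW} and Belkale \cite{Be} on products of unitary matrices. Fix distinct points $p_a,q_a\in\PP^1-\{\infty\}$, and put $c_a=n-m_a$. A {\em flagged bundle} of type $(n,d,m)$ is a vector bundle $E$ on $\PP^1$ of rank $n$ and degree $d$, together with flags
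$$0=W_{a,0}\subset\dots\subset W_{a,c_a}\subseteq E_{q_a},\qquad
E_{p_a}=K_{a,0}\supset\dots\supset K_{a,c_a},$$
where $\dim W_{a,k}=\operatorname{codim}K_{a,k}=k$. These form a smooth irreducible stack $\cP$. For a subbundle $F$, define
\begin{align*}
\epsilon^+_{a,k}(F)&=\dim(F_{q_a}\cap W_{a,k})-\dim(F_{q_a}\cap W_{a,k-1}),\\
\epsilon^-_{a,k}(F)&=\dim(F_{p_a}\cap K_{a,k-1})-\dim(F_{p_a}\cap K_{a,k}).
\end{align*}
Given numbers $1>x_{a,1}\ge\dots\ge x_{a,c_a}\ge0$, set
$$\deg_xF=\deg F+\sum_{a,k}x_{a,k}\big(\epsilon^+_{a,k}(F)-\epsilon^-_{a,k}(F)\big).$$
This is the parabolic degree for the parabolic weights $x_{a,k}$ and $0$ at $q_a$, and their negatives at $p_a$. Note that $\deg_xE=d$. The corresponding notion of $x$-semistability is an open condition, and Harder--Narasimhan filtrations exist and are unique.

\begin{lemma}\label{lemma:MS}
If $m$ is realizable for $(n,d)$, then there is an $x$-semistable flagged bundle of type $(n,d,m)$ for some $x$.
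\end{lemma}

\begin{proof}
A solution of \eqref{eq:comm} gives a unitary local system on the punctured line. Its local monodromies are $A_a$ at $q_a$, $B_aA_a^{-1}B_a^{-1}$ at $p_a$, and $\exp(-2\pi id/n)$ at $\infty$. Write the eigenvalues of $A_a$ as $\exp(2\pi ix_{a,k})$, $1\le k\le c_a$, together with $m_a$ ones. A unitary local system extends to a semistable parabolic bundle of parabolic degree zero \cite{MS, S}. The parabolic weights are the arguments of the eigenvalues divided by $2\pi$, taken at each point in any chosen half open interval of length one. Choose them in $[0,1)$ at $q_a$, in $(-1,0]$ at $p_a$, and equal to $-d/n$ at $\infty$. The underlying bundle then has degree $d$, and semistability says that $\deg_xF\le(d/n)\operatorname{rank}F$ for all $F$. Where parabolic weights coincide, refine the flags arbitrarily.
\end{proof}

\begin{proof}[Proof that a) implies b)]
Consider a decomposition as in b), and put $c_a^j=n_j-m_a^j$. The lemma provides $x$ for $(n,d,m)$, and $x^j$ for each $(n_j,d_j,m^j)$. For each $a$, merge the lists $(x^j_{a,k})_k$, $j=1,\dots,s$, into one nonincreasing list $(y_{a,k})_k$. Let $I_a^j\subseteq\{1,\dots,c_a\}$ be the set of positions occupied by the $j$th list.

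Let $\cP'$ be the stack of flagged bundles of type $(n,d,m)$ with a filtration by subbundles $0=F_0\subset\dots\subset F_s=E$, subject to two conditions. The quotient $F_j/F_{j-1}$ has rank $n_j$ and degree $d_j$, and
$$\epsilon^+_{a,k}(F_j)=1\iff k\in I^1_a\cup\dots\cup I_a^j\iff\epsilon^-_{a,k}(F_j)=1.$$
Then $F_j/F_{j-1}$ inherits the structure of a flagged bundle of type $(n_j,d_j,m^j)$, on which $y$ induces $x^j$. Also $\deg_xF_1=d_1$, because the terms at $p_a$ and $q_a$ cancel. So no point of $\cP'$ is $x$-semistable.

We compute the dimension of $\cP'$. The stack of bundles on $\PP^1$ has dimension $-n^2$. By Riemann--Roch, the stack of filtered bundles is smooth of dimension
$$-n^2-\sum_{i<j}(n_jd_i-n_id_j-n_in_j).$$
The conditions on the flags define Schubert cells. Fix $a$, drop it from the notation, and choose the members of each flag one at a time. For $k\in I^i$, the line $W_k/W_{k-1}$ must lie in the image of the fiber of $F_i$. This imposes
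$$\sum_{j>i}\big(n_j-\#\{k'\in I^j\mid k'<k\}\big)$$
conditions. For $k\in I^j$, the hyperplane $K_k\subset K_{k-1}$ must contain the intersection of $K_{k-1}$ with the fiber of $F_{j-1}$. This imposes
$$\sum_{i<j}\big(n_i-\#\{k'\in I^i\mid k'<k\}\big)$$
conditions. The remaining conditions are open. Each element of $I^i\times I^j$ is subtracted exactly once. So the total codimension at $p_a$ and $q_a$ is
$$\sum_{i<j}(c^i_an_j+c_a^jn_i-c_a^ic_a^j)=\sum_{i<j}(n_in_j-m^i_am^j_a).$$
Summing over $a$, we find that $\cP'$ is smooth of pure dimension
$$\dim\cP'=\dim\cP-\Big(\gamma-\sum_{i<j}m^i\cdot m^j\Big).$$

Let $\cP''\subseteq\cP'$ be the open substack where each $F_j/F_{j-1}$ is $x^j$-semistable. It is nonempty, as we see by taking a direct sum. At a point of $\cP''$, the filtration is the Harder--Narasimhan filtration for $\deg_y$, so it is determined by the flagged bundle. Thus the representable map $\cP''\to\cP$ has at most one point in each fiber. Its image misses the $x$-semistable locus, which is open and nonempty in the irreducible stack $\cP$. Therefore $\dim\cP'<\dim\cP$, which is the required inequality.
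\end{proof}

We return to coprime $n\ge2$ and $d$. Then $\B^{ss}=M\times B\mathbb{G}_m$. Moreover $H^*(M)\cong H^*(J)\otimes H^*(N)$ as graded Hodge structures \cite[\S9]{AB}.

\begin{cor}\label{cor:weights}
A partition is a weight of $H^*(N)$ if and only if it is admissible. Every dominant weight of $H^*(N)$ is a maximal weight of some $H^j(N)$, and likewise for $M$.
\end{cor}

\begin{proof}
By the theorem and \eqref{eq:degree}, the dominant weights of $H^*(M)$ are the realizable ones, and $m$ first occurs in degree $m\cdot m$. A larger dominant weight has larger norm, so $m$ is maximal in this degree.

For any weight $\nu$, put $\delta(\nu)=\sum((|\nu_a|+1)^2-1)$. If $\nu$ occurs in $H^j(N)$, then $(|\nu_a|+1)_a$ occurs in $H^{j+g}(M)$. So this sequence is realizable, and $j\ge\delta(\nu)$.

Conversely, let $\lambda$ be admissible and put $m_a=\lambda_a+1$. Since $m$ occurs in $H^{m\cdot m}(M)$, we can write $m=\eta+\nu$ with $\eta$ a weight of $H^i(J)$, $\nu$ a weight of $H^j(N)$, and $i+j=m\cdot m$. Here $\eta_a\in\{0,\pm1\}$ and $i\ge\sum|\eta_a|$. Hence
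$$\sum m_a^2\ge\sum\big(|\eta_a|+(m_a-\eta_a+1)^2-1\big).$$
The $a$th term on the right equals $m_a^2$ if $\eta_a=1$, and is larger otherwise. So $\nu=\lambda$ and $j=\delta(\lambda)$. Finally, $\delta$ is strictly increasing on dominant weights, so $\lambda$ is maximal in $H^{\delta(\lambda)}(N)$.
\end{proof}

\begin{prop}\label{prop:explicit}
Suppose that $0<d<n$, and let $r=\max(d,n-d)$.
\begin{enumerate}
\item Every $\lambda$ with $\lambda_1\le n-1$ and $|\lambda|\le(n-1)(g-1)$ is admissible.
\item Every admissible $\lambda$ satisfies $\lambda_1\le n-1$ and $|\lambda|\le(n-1)g-r$.
\item If $g\ge r$, the partition with $g-r$ parts $n-1$ and $r$ parts $n-2$ is admissible. So the last bound is attained.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\zeta=\exp(2\pi id/n)$.

(1) The matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$ and a cyclic permutation matrix have commutator $\zeta$. Taking the other matrices to be $1$, we see that $(n-1,\dots,n-1,0)$ is admissible, and so is every partition contained in it. Among these, the one of size $|\lambda|$ with the longest possible first rows is $\ge\lambda$. Now apply corollary~\ref{cor:weights} and saturation.

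(2) Let $E$ be given by lemma~\ref{lemma:MS} for $m=\lambda+(1,\dots,1)$, so that $\sum c_a=(n-1)g-|\lambda|$. The sections of $E$ whose value at each $p_a$ lies in $K_{a,c_a}$ form a subsheaf of degree $d-\sum c_a$. If this degree is positive, the subsheaf contains a line bundle $F'$ of degree at least $1$. Let $F$ be the saturation of $F'$ in $E$. At each $p_a$, either $F_{p_a}\subseteq K_{a,c_a}$, or $F'\to F$ vanishes. In the first case $p_a$ contributes no negative term to $\deg_xF$. In the second, $F$ gains at least $1$ in degree over $F'$ at $p_a$, while the negative term is greater than $-1$. So $\deg_xF\ge1>d/n$, a contradiction. Thus $\sum c_a\ge d$. Replacing $d$ by $n-d$ gives $\sum c_a\ge n-d$.

(3) We may assume that $d\le n-d=r$. By a reflection we mean a unitary matrix $\sigma$ with $\operatorname{rank}(\sigma-1)=1$. Let $U\in U(d)$ have $d$ distinct $r$th roots of unity as eigenvalues. Since $1/n<1/r$, the spectra of $U$ and $\exp(-2\pi i/n)U$ strictly interlace on the circle. Hence there is a reflection $\sigma$ such that $\sigma U$ is conjugate to $\exp(-2\pi i/n)U$ \cite[3.5, 4.7]{BH}. Then $\det\sigma=\zeta^{-1}$ and
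$$\zeta\cdot1_d=(\sigma U)^r=\prod_{j=0}^{r-1}U^j\sigma U^{-j}.$$
Also $\zeta\cdot1_r$ is a product of $r$ diagonal reflections of determinant $\zeta$. So $\zeta\cdot1_n$ is a product of $2r$ reflections, half of determinant $\zeta$ and half of determinant $\zeta^{-1}$. Using $\sigma\tau=\tau(\tau^{-1}\sigma\tau)$, we can arrange that the two kinds alternate. Reflections with equal determinants are conjugate. So each consecutive pair is a commutator $[A,B]$ with $A$ a reflection.
\end{proof}

\section{Moduli of vector bundles over curves}

Now let $X$ be any curve of genus $g\ge2$, and let $n\ge2$ and $d$ be coprime.

\begin{thm}\label{thm:main}
Let $Y$ be the disjoint union of the $X_\lambda$ with $\lambda$ admissible. Then
$$N\sim Y\qquad\text{and}\qquad M\sim J\times Y.$$
Consequently, for $R=\Z$ or $\Q$, the conjecture $HC_R$ (respectively $GHC_R$) holds for $N$ if and only if it holds for every $X_\lambda$ with $\lambda$ admissible. It holds for $M$ if and only if it holds for every $J\times X_\lambda$ with $\lambda$ admissible. If $X$ is very general, no other partition $\lambda$ with at most $g$ parts satisfies $X_\lambda\prec_\Q N$.
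\end{thm}

Before the proof, we draw some consequences.

\begin{cor}
If $HC_R$ (respectively $GHC_R$) holds for $J^n$, then it holds for $M$. If it holds for $J^{n-1}$, then it holds for $N$.
\end{cor}

\begin{proof}
An admissible partition has at most $n-1$ columns. Apply lemmas \ref{lemma:sym} and~\ref{lemma:transfer}.
\end{proof}

\begin{cor}
If $X$ is very general, then $GHC_\Z$, and in particular the integral Hodge conjecture, holds for every finite product of the spaces $U_X(n,d)$ and $SU_X(n,L)$ with coprime rank and degree.
\end{cor}

\begin{proof}
Such a product is $\prec$ a power of $J$, so proposition~\ref{prop:ghc} applies.
\end{proof}

\begin{cor}\label{cor:converse}
If $kg\le(n-1)(g-1)$, then $J^k\prec N$. Hence $HC_R$ (respectively $GHC_R$) holds for all powers of $J$ if and only if it holds for the spaces $N$ of all coprime ranks and degrees. The rational Hodge conjecture for all these spaces, over all curves, is equivalent to the Hodge conjecture for all abelian varieties.
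\end{cor}

\begin{proof}
The partition $(k,\dots,k)$ is admissible by proposition~\ref{prop:explicit}, and $J\prec X^{(g)}$ because $X^{(g)}\to J$ is birational. For the last statement, recall that every abelian variety is an isogeny factor of a Jacobian.
\end{proof}

\begin{cor}
Suppose that $d\equiv\pm1\pmod n$. Then $HC_\Z$ (respectively $GHC_\Z$) holds for $N$ if and only if it holds for all $X^{(a_1)}\times\dots\times X^{(a_{n-1})}$ with $0\le a_j\le g$ and $\sum a_j\le(n-1)(g-1)$. Over $\Q$, these products can be replaced by the single variety $(X^{(g-1)})^{n-1}$.
\end{cor}

\begin{proof}
The bounds in parts (1) and (2) of proposition~\ref{prop:explicit} coincide, which gives the first statement. For the second, it remains to show that $N\prec_\Q(X^{(g-1)})^{n-1}$. By lemma~\ref{lemma:special}, we may assume that $X$ is very general. Given an admissible $\lambda$, choose $a_1,\dots,a_{n-1}\le g-1$ with sum $|\lambda|$ and differing by at most one. The conjugate partition $\lambda'$ dominates $(a_j)$. So $\bigotimes\wedge^{a_j}V_\Q$ contains the Schur module $S_\lambda V_\Q$, and hence $V_\lambda$. Apply proposition~\ref{prop:compare}.
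\end{proof}

\begin{cor}
The largest value of $|p-q|$ with $H^{pq}(N)\ne0$ is the largest size of an admissible partition. If $0<d<n$ and $g\ge\max(d,n-d)$, it equals $(n-1)g-\max(d,n-d)$.
\end{cor}

\begin{proof}
Hodge numbers are constant in families, so this follows from corollary~\ref{cor:weights} and proposition~\ref{prop:explicit}.
\end{proof}

For example, take $g=3$ and $n=5$. The partition $(3,3,3)$ is admissible for $d=2$ but not for $d=1$. So $J^3\prec N$ when $d=2$, whereas for $d=1$ the cohomology of $N$ has level $8$, less than that of $J^3$.

The proof of the theorem needs one more ingredient. It is an integral version of the Quot scheme argument of \cite{BGL, dB, A1}.

\begin{prop}\label{prop:quot}
We have $M\prec J^n$ and $N\prec J^{n-1}$.
\end{prop}

\begin{proof}
Let $D$ be a divisor of large degree. Let $Q$ be the Quot scheme of subsheaves $E\subset O(D)^n$ of colength $\ell=n\deg D-d$. It is smooth and projective. The fixed components of the diagonal torus are the products $\prod_{i=1}^nX^{(\ell_i)}$ with $\sum\ell_i=\ell$ \cite{BGL}. So $Q\prec J^n$ by lemmas \ref{lemma:examples} and \ref{lemma:sym}.

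We claim that $\det:Q\to Pic^d(X)$ is smooth once $\ell>n(2g-2)$. Its differential is the composite
$$\Hom(E,O(D)^n/E)\to\Ext^1(E,E)\xrightarrow{tr}H^1(O_X).$$
Suppose that $0\ne\omega\in H^0(K_X)$ annihilates the image. By Serre duality, $\omega\cdot id_E$ extends to a map $O(D)^n\to E\otimes K_X$. The extension must be multiplication by $\omega$. So $\omega$ kills $O(D)^n/E$, and $\ell\le n(2g-2)$. This proves the claim. Thus the fiber $Q_L$ over $L$ is smooth, and it is stable under the torus. On each fixed component of $Q$, some $\ell_i$ exceeds $2g-2$. The intersection of this component with $Q_L$ is then a projective bundle over $\prod_{j\ne i}X^{(\ell_j)}$. So $Q_L\prec J^{n-1}$.

Let $O\subseteq Q$ be the open set where $E$ is stable, and let $\pi:O\to M$ be the natural map. By lemma~\ref{lemma:examples}, it is enough to find a section of $\pi$, since this will restrict to a section over $N$. Choose distinct points $x_1,\dots,x_t\in X$ with $t>\dim M$. Take $D$ so large that $H^1(E^*(D-\sum x_i))=0$ for all $E\in M$. A universal bundle on $X\times M$ gives a vector bundle $\mathcal H$ on $M$ with fibers $\Hom(E,O(D)^n)$. Each fiber maps onto $\bigoplus_i\Hom(E_{x_i},O(D)^n_{x_i})$. So the maps whose determinant vanishes at all the $x_i$ form a cone of codimension $t$ in each fiber. Twist $\mathcal H$ by a line bundle so that it is globally generated. As $t>\dim M$, a general section avoids these cones. It gives a family of injections $E\to O(D)^n$ parameterized by $M$, and hence a section of $\pi$.
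\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Suppose first that $X$ has Hodge group $G$. By proposition~\ref{prop:quot} and lemma~\ref{lemma:sym}, we can apply proposition~\ref{prop:compare} to all the varieties involved.

A dominant weight $\lambda$ of $H^*(N)$ is admissible by corollary~\ref{cor:weights}, and it is a maximal weight of $H^{|\lambda|}(X_\lambda)$. So $N\prec Y$.

Conversely, let $\mu$ be a dominant weight of $H^*(X_\lambda)$ with $\lambda$ admissible. By \eqref{eq:Xlambda}, $\mu\le\nu$ for some $\nu\subseteq\lambda$. The partition $\nu$ is admissible, so it is a weight of $H^*(N)$. By saturation, so is $\mu$. By corollary~\ref{cor:weights}, $\mu$ is a maximal weight of some $H^j(N)$. So $Y\prec N$.

The varieties $M$ and $J\times N$ have isomorphic rational cohomology as graded $G_\Q$-modules, and each dominant weight is maximal in some degree. So $M\sim J\times N\sim J\times Y$. If $X_\lambda\prec_\Q N$, then $\lambda$ is a weight of $H^*(N)$, so it is admissible. This gives the last assertion of the theorem.

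Now let $X$ be arbitrary. Tensoring with a line bundle of degree zero, we may assume that $L=O(dx_0)$. The varieties $M$, $N$, $J$ and $X_\lambda$ form smooth projective families over the moduli space of pointed curves of genus $g$ with level $3$ structure. This space is smooth and connected, and the set of admissible partitions is the same for all fibers. So the relations $N\sim Y$ and $M\sim J\times Y$ hold for $X$ by lemma~\ref{lemma:special}. The statements about the conjectures follow from lemma~\ref{lemma:transfer}.
\end{proof}

\section{Arbitrary rank and degree}

When $n$ and $d$ are not coprime, the projective moduli spaces $U_X(n,d)$ and $SU_X(n,L)$ of semistable bundles are usually singular. For a singular projective variety $Z$, we take the conjectures in Jannsen's homological form \cite[\S7]{Jn}, as in \cite[\S1]{A1}. The generalized Hodge conjecture then says that every sub Hodge structure of $W_{-i}H_i(Z)$ contained in $F^{-p}$ comes from the homology of a closed subset of dimension at most $p$. The Hodge conjecture is the case $i=2p$.

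\begin{thm}
Let $n\ge2$ and $d$ be arbitrary. If the rational Hodge (respectively generalized Hodge) conjecture holds for $J^n$, then it holds for $U_X(n,d)$. If it holds for $J^{n-1}$, then it holds for $SU_X(n,L)$.
\end{thm}

\begin{proof}
Fix $x_0\in X$. Let $P$ parameterize pairs $(E,l)$, where $E$ is semistable of rank $n$ and degree $d$, and $l\subset E_{x_0}$ is a line which lies in no proper subbundle of slope $d/n$. This is the moduli space of parabolic bundles with a small parabolic weight on $l$. There are no strictly semistable objects, so $P$ is smooth and projective \cite{MS}. It carries a universal family because the flag has a step of dimension one \cite{BY}.

The proof of proposition~\ref{prop:quot} applies with $Q$ replaced by the projective bundle over $Q$ of lines in $E_{x_0}$, and with $O$ the open set of stable pairs. It shows that $P\prec J^n$. So the conjecture in question holds for $P$.

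The forgetful map $P\to U_X(n,d)$ is onto, because its image is closed and contains the dense open set of stable bundles. Hence $H_i(P)\to W_{-i}H_i(U_X(n,d))$ is onto \cite[8.2.5]{De}. This surjection of polarizable Hodge structures splits. So a sub Hodge structure contained in $F^{-p}$ lifts to one of $H_i(P)$ contained in $F^{-p}$. The lift comes from a closed subset of dimension at most $p$, and so does its image. The same argument, with $Q_L$ in place of $Q$, treats the case of fixed determinant.
\end{proof}

\end{document}
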